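\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{The smallest product set of an arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for large $N$ the set $\{1,\ldots,N\}$ and its dilates have
fewer distinct products than any other $N$-term arithmetic progression of
positive numbers. If negative terms are allowed, the least possible number of
products is asymptotically half the number of distinct entries in the
$N\times N$ multiplication table.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given finite sets $A,B$ of real numbers, let $AB=\{ab: a\in A,\ b\in B\}$.
Write $[Y]$ for the set of positive integers $\le Y$, and put $M(Y)=|[Y][Y]|$.
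Estimating $M(N)$ is the multiplication table problem of Erd\H os \cite{E55}.
Sharpening results of Erd\H os \cite{E60} and Tenenbaum \cite{T}, Ford
\cite{F} proved that
\be\label{ford}
M(N)\asymp \frac{N^2}{(\log N)^{\delta}(\log\log N)^{3/2}},\qquad
\delta=1-\frac{1+\log\log 2}{\log 2}=0.08607\ldots,
\ee
and Green and Sawhney \cite{GS} have announced an asymptotic formula. We ask
whether another arithmetic progression of length $N$ can have fewer products
than $[N]$.

Let $A$ be an $N$-term progression of integers. Nathanson and Tenenbaum
\cite{NT} showed that $|AA|\gg N^2/\log^2N$. Elekes and Ruzsa \cite{ER}
improved this to $N^2/\log N$, and conjectured that $|AA|$ is never
substantially smaller than $M(N)$. The strongest result so far is that of Xu
and Zhou \cite{XZ}, who obtained the conjectured power of $\log N$:
\be\label{xz}
|AA|\ge \frac{N^2}{(\log N)^{\delta}(\log\log N)^{7+o(1)}}.
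\ee
(See \cite{BG} for polynomials over a finite field.) This leaves open both the
order of magnitude of the minimum and the identity of the progressions which
attain it. The proof of \eqref{xz} rests on Cauchy's inequality, which cannot
be expected to preserve constants. We shall instead compare $AA$ with $[N][N]$
directly, without evaluating the size of either set.

The following heuristic shows why $[N]$ should be extremal. For $n>1$, let
$P^+(n)$ be the largest prime factor of $n$, and set
\[
D(n)=\{\log (u/\sqrt n) : u\mid n,\ P^+(n)\mid u\}.
\]
The numbers $\log\log p$, for $p\mid n$, are distributed like the order
statistics of a uniform sample, and Lebesgue measure is invariant under
translation. Translating all of them by about $1/\log n$ multiplies $n$ by a
constant, but hardly moves the points of $D(n)$ near the origin. Changing only
$P^+(n)$, on the other hand, translates $D(n)$. So the proportion of $n$ near
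$N^2$ for which $D(n)$ meets an interval $I$ ought to be a function $F(|I|)$ of
the length of $I$ alone, and inclusion-exclusion forces such a function to be
concave. If $A$ consists of the integers in $(\alpha N,(1+\alpha)N]$, we are
led to
\[
|AA|\approx N^2\int_0^\infty F(\ell(x))\,dx,
\]
where $\ell(x)$ is the length of the interval formed by the numbers $\log t$
with $t$ and $x/t$ in $(\alpha,1+\alpha]$. The integral of $\ell$ is $1$ for
every $\alpha$, and the values of $\ell$ are most spread out when $\alpha=0$.
Concavity therefore favors $\alpha=0$.

This reasoning ignores the common difference, and it is too coarse to
distinguish $[N]$ from $\{2,\ldots,N+1\}$. Its conclusion is nevertheless
exactly right, even for the product of two different progressions.

\begin{thm}\label{exact}
Let $N$ be sufficiently large, and let $A$ and $B$ be $N$-term arithmetic
progressions of positive real numbers. Then
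\[
|AB|\ge M(N),
\]
with equality if and only if $A$ and $B$ are both dilates of $[N]$.
\end{thm}

Progressions which do not resemble $[N]$ lose by a constant factor. If $A$ is a
dilate of $\{a+1,\ldots,a+K\}$ for an integer $a\ge0$, put
$\Delta(A)=\min(1,a/K)$. For all other progressions put $\Delta(A)=1$.

\begin{thm}\label{stable}
There is an absolute constant $c>0$ such that, as $N\to\infty$,
\[
|AB|\ge \bigl(1+c\max(\Delta(A),\Delta(B))-o(1)\bigr)\frac{|A||B|}{N^2}\,M(N),
\]
uniformly for arithmetic progressions $A,B$ of positive real numbers with
lengths between $N/\log N$ and $N$. Moreover, $M(Y)\sim (Y/N)^2M(N)$ uniformly
for $N/\log N\le Y\le N$.
\end{thm}

{\bf Remarks.} Some condition on $N$ is needed in Theorem \ref{exact}, since
$[5]$ and $\{2,\ldots,6\}$ both have $14$ products. Our threshold for $N$ is
ineffective, because we use the Siegel--Walfisz theorem. The last assertion of
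Theorem \ref{stable} should also follow from the formula announced in
\cite{GS}, on which nothing here depends.

When terms of both signs are permitted the minimum is halved. In view of
\eqref{ford}, the next result replaces the exponent $7+o(1)$ in \eqref{xz} by
the optimal exponent $3/2$, up to a constant factor in the bound.

\begin{cor}\label{signed}
The minimum of $|AB|$ over all pairs of $N$-term arithmetic progressions of real
numbers is $(\frac12+o(1))M(N)$. The same holds if we require that
$A=B\subset\mathbb Z$.
\end{cor}

\emph{Proof of Corollary \ref{signed}}.
Let $A^+$ and $A^-$ be the sets of positive terms of $A$ and $-A$, and define
$B^\pm$ likewise. For each of the four choices of signs, Theorem \ref{stable}
gives
\[
|A^\pm B^\pm|\ge \bigl(|A^\pm||B^\pm|N^{-2}-o(1)\bigr)M(N);
\]
this is trivial if one of the two sets has fewer than $N/\log N$ elements. The
positive elements of $AB$ include $A^+B^+$ and $A^-B^-$, and the negative ones
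include $-A^+B^-$ and $-A^-B^+$. Hence $|AB|$ is at least half the sum of the
four cardinalities, and so $|AB|\ge(\frac12-o(1))M(N)$. Conversely, if $A$ is
the set of integers in $(-N/2,N/2]$, then $|AA|\le 2M(N/2)+1\sim\frac12M(N)$.
\qed

\medskip
The device of converting a sum of $1/(p_1\cdots p_k)$ into the volume of a
region of ordered $k$-tuples, with coordinates near $\log\log p_i$, is taken
from Ford \cite{Fsm,F}. We use one cell for each prime, in the manner of
Arratia's coupling \cite{A}. Haddad \cite{H} has applied a coupling of this type
to integers with a divisor in an interval. Beyond standard facts about primes,
sieves and smooth numbers, we need Ford's estimate \eqref{H} below and the
energy bounds of Xu and Zhou, which are stated in Section \ref{sec:stable} and
serve only to dispose of progressions with large terms.

\section{Regular integers and partitions of the primes}\label{sec:part}

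From now on $N$ is large, implied constants are absolute, and
\[
L=\log N,\quad W=L^{1/5},\quad Z=\exp(L^{1/10}),\quad h=1/L,\quad
E=L^{-\delta}(\log L)^{-3/2}.
\]
Observe that $L^{-1/10}=o(E)$. We measure the density of a set $S$ of positive
integers near $e^s$ by
\[
\mu_s(S)=\frac1h\sum_{\substack{n\in S\\ s<\log n\le s+h}}\frac1n .
\]
For finite $S$ we have
\be\label{count}
\int_{-\infty}^\infty\mu_s(S)e^s\,ds=\frac{1-e^{-h}}{h}\,|S|,
\ee
and the factor multiplying $|S|$ lies in $[1-h,1]$.

The $y$-smooth part of $n$ is its largest divisor composed of primes $\le y$.
Call $n$ \emph{regular} if
\begin{enumerate}
\item[(i)] its $Z$-smooth part is at most $e^{W/4}$;
\item[(ii)] $\log P^+(n)>L/(\log L)^{5/4}$;
\item[(iii)] $n$ is not divisible by any product $pp'$ of primes with
$Z<p\le p'\le p\exp(L^{-4})$.
\end{enumerate}
For $2\le y\le v\le x$, the number of $n\le x$ whose $y$-smooth part exceeds $v$
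is $\ll x\exp(-c_0\log v/\log y)$, where $c_0>0$ is absolute
\cite[Theorem 07]{HT}. Also, the number of $n\le x$ violating (iii) is
$\ll x\sum_{p\le x}(L^{-4}+1/Z)/p$. Thus, for $|s-2L|\le 6W$, the irregular
integers have $\mu_s$-measure $O(L^{-2})$. Say that $n$ is \emph{good for $s$}
if it is regular and
\[
s+L^{-8/5}<\log n\le s+h-L^{-8/5}.
\]
The integers which are not good for $s$ have $\mu_s$-measure $O(L^{-3/5})$.

By the prime number theorem,
$\sum_{p\le x}1/p=\log\log x+c_1+O(e^{-c_2\sqrt{\log x}})$ with $c_2>0$. Cut the
half-line $(-c_1,\infty)$ into consecutive half-open cells of lengths
$\frac12,\frac13,\frac15,\ldots$, one for each prime, and let $p(\xi)$ be the
prime whose cell contains $\xi$. Then
\be\label{cell}
\log p(\xi)=e^{\xi}+O(L^{-10})\qquad (p(\xi)>Z).
\ee
Fix a positive integer $q\le L$. Let $\Omega$ be the set of tuples
$\omega=(m;\xi_1,\ldots,\xi_k)$ with $k\ge1$, $\xi_1<\cdots<\xi_k$ and
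$p(\xi_1)>Z$, where $m$ is coprime to $q$ and has no prime factor exceeding $Z$.
Give $\Omega$ the measure $\nu$ which, for fixed $m$ and $k$, equals
$m^{-1}d\xi_1\cdots d\xi_k$. Put $n(\omega)=m\,p(\xi_1)\cdots p(\xi_k)$, an
integer coprime to $q$. Since the cell of $p$ has length $1/p$,
\be\label{fibre}
\nu\{\omega:n(\omega)=n\}\le 1/n,\quad\text{with equality if $n$ is regular and
$(n,q)=1$.}
\ee

To handle congruences we also divide the primes $p>Z$ into \emph{blocks}, the
$j$th block consisting of those with $j<L^4\log(p/Z)\le j+1$. Suppose $d\le L$,
so that $d\le(\log Z)^{10}$. By the Siegel--Walfisz theorem, if the primes of a
block are weighted by $1/p$, then each reduced class modulo $d$ receives a
proportion $(1+O(h))/\phi(d)$ of the total weight.

\section{Divisors near the square root}\label{sec:div}

For an interval $I$, let $S_q(I)$ be the set of $n>1$, coprime to $q$, for which
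$D(n)$ meets $I$.

\begin{lem}\label{stat}
For each $q\le L$ there is a function $F_q\ll1$ of the form
\be\label{shape}
F_q(\ell)=\sum_j b_j\min(\ell,t_j)\qquad(\ell\ge0),
\ee
where the sum is finite and $b_j,t_j>0$, such that
\[
\mu_s(S_q(I))=F_q(|I|)+O(L^{-3/5})
\]
whenever $|s-2L|\le W$ and $I\subset[-W,W]$.
\end{lem}

\begin{proof}
If $|s-2L|\le6W$ and $I\subset[-2W,2W]$, then
\be\label{triv}
\mu_s(S_q(I))\ll |I|+h.
\ee
Indeed, each $n$ counted is a product $uv$ with $\log u\in s/2+I+[0,h/2]$ and
$\log v\in s-\log u+(0,h]$. The sum of $1/v$ is $O(h)$, and the sum of $1/u$ is
$O(|I|+h)$. In particular, we may assume that $I$ is closed.

Put $s_0=2L-5W$, and for $0\le\ell\le2W$ let
$f(\ell)=\mu_{s_0}(S_q([-W,-W+\ell]))$. We first show that
\be\label{transport}
\mu_s(S_q(I))=f(|I|)+O(L^{-3/5}).
\ee
Write $I=I_0+\sigma/2$, where $I_0=[-W,-W+|I|]$ and $0\le\sigma\le4W$. Note that
$s-\sigma\ge s_0$. For $m\le e^{W/4}$, define $\eta=\eta(m)$ by
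\[
(1+\eta)(s_0-\log m)=s-\sigma-\log m,
\]
so that $0\le\eta\ll W/L$. To each $\omega=(m;\xi_1,\ldots,\xi_k)$ for which
$n=n(\omega)$ is good for $s_0$, associate
$\omega'=(m;\xi_1',\ldots,\xi_k')\in\Omega$ by
\[
e^{\xi_i'}=(1+\eta)e^{\xi_i}\quad(i<k),\qquad
e^{\xi_k'}=(1+\eta)e^{\xi_k}+\sigma.
\]
This map is injective. By (ii), its Jacobian is
$1+O(\sigma e^{-\xi_k})=1+O(L^{-3/5})$. Let $n'=n(\omega')$. As $k\ll L$,
\eqref{cell} gives
\[
\log n'=s+(1+\eta)(\log n-s_0)+O(L^{-9}),
\]
and hence $s<\log n'\le s+h$.

The elements of $D(n)$ are the numbers
\[
x=\log\frac{m_1}{\sqrt m}+\frac12\Bigl(\log p(\xi_k)+
\sum_{i<k}\pm\log p(\xi_i)\Bigr)\qquad(m_1\mid m),
\]
and the elements $x'$ of $D(n')$ are given by the same formula with $\xi_i'$ in
place of $\xi_i$. For the same $m_1$ and the same signs,
\[
x'=(1+\eta)x+\sigma/2+O(\eta W+L^{-9}).
\]
Thus $x'=x+\sigma/2+O(L^{-3/5})$ if either $x$ or $x'$ lies in $[-W,W]$. It
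follows that $D(n)$ meets $I_0$ if and only if $D(n')$ meets $I$, unless $D(n')$
has a point within $O(L^{-3/5})$ of an endpoint of $I$. By \eqref{fibre} and
\eqref{triv},
\[
\mu_{s_0}(S_q(I_0))\le\mu_s(S_q(I))+O(L^{-3/5}),
\]
and the same inequality holds for the complements of these two sets within the
integers coprime to $q$. The integers coprime to $q$ have measure
$\phi(q)/q+O(h)$ at both $s_0$ and $s$. This proves \eqref{transport}.

Next, for any intervals $I,I'$ we have
\[
S_q(I\cup I')=S_q(I)\cup S_q(I'),\qquad S_q(I\cap I')\subset S_q(I)\cap S_q(I').
\]
Given $0\le\ell_1\le\ell_2\le2W$, take $I,I'\subset[-W,W]$ of length
$(\ell_1+\ell_2)/2$, with intersection of length $\ell_1$. By \eqref{transport},
\[
\tfrac12\bigl(f(\ell_1)+f(\ell_2)\bigr)\le
f\bigl(\tfrac12(\ell_1+\ell_2)\bigr)+CL^{-3/5}
\]
for an absolute constant $C$. On a closed subinterval of $[0,2W]$, let $\psi$ be
the chord of $f$ minus $f$, so that $\psi$ vanishes at both ends. Every point of
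the subinterval is midway between one of the ends and another point of the
subinterval. Hence $\sup\psi\le\frac12\sup\psi+CL^{-3/5}$. The least concave
majorant $\hat f$ of $f$, being the supremum of the chords, is therefore
$f+O(L^{-3/5})$.

Since $f$ is a non-decreasing, right-continuous step function, $\hat f$ is
continuous, non-decreasing and piecewise linear, with $\hat f(0)=f(0)\ll h$. Let
$F_q=\hat f-f(0)$ on $[0,2W]$, and let $F_q$ be constant thereafter. This
function has the form \eqref{shape}.
\end{proof}

We put $F_q(\ell)=0$ for $\ell<0$. By \eqref{shape} and \eqref{triv},
\be\label{lip}
0\le F_q(\ell+t)-F_q(\ell)\le F_q(t)\ll t+L^{-3/5}\qquad(t\ge0).
\ee
Thus, in applying Lemma \ref{stat}, we may move the endpoints of $I$ by $O(h)$
without further comment. Write $F=F_1$, reserve $b_j,t_j$ for its coefficients
in \eqref{shape}, and set
\[
\kappa=\int_0^\infty F(\ell)e^{-\ell}\,d\ell=\sum_jb_j(1-e^{-t_j}).
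\]
Then $F(1)/e\le\kappa\le F(1)$.

An integer $n>1$ lies in $[Y][Y]$ if and only if $D(n)$ meets
$[-\ell/2,\ell/2]$, where $\ell=\log(Y^2/n)$. Discarding the $n\le Y^2/L$ and
using \eqref{count} and Lemma \ref{stat}, we obtain
\be\label{MY}
M(Y)=Y^2\bigl(\kappa+O(L^{-3/5})\bigr)\qquad(N/L\le Y\le N).
\ee

Let $H(x,y,z)$ count the $n\le x$ having a divisor in $(y,z]$. Ford
\cite[Theorem 1(v)]{F} proved that for $x>10^5$, $100\le y\le\sqrt x$ and
$\log2\le T\le\log y$,
\be\label{H}
H(x,y,e^Ty)\asymp x\Bigl(\frac{T}{\log y}\Bigr)^{\delta}
\Bigl(\log\frac{2\log y}{T}\Bigr)^{-3/2}.
\ee
Suppose $1\le T\le\log L$. An integer $n\in(N^2/L,N^2]$ has a divisor in
$(e^{-T}N,N]$ if and only if $D(n)$ meets $I$ or $-I$, where
$I=\log(N/\sqrt n)+(-T,0]$. So $H(N^2,e^{-T}N,N)/N^2$ lies between $F(T)$ and
$2F(T)$, apart from an error $O(L^{-3/5})$. Consequently
\be\label{size}
F(T)\asymp T^\delta E\quad(1\le T\le\log L),\qquad \kappa\asymp E.
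\ee

\section{Factors in residue classes}\label{sec:res}

Restricting the two factors of $n$ to residue classes makes the products
sparser. The next lemma shows that the loss is less than the product of the
moduli.

\begin{lem}\label{classes}
Suppose $q=d_1d_2\le L$, $(a_1,d_1)=(a_2,d_2)=1$, $|s-2L|\le W/2$, and
$I\subset[-W/2,W/2]$ is an interval of length $\ell$. Let $S$ be the set of
products $n=uv$ of positive integers with
\be\label{cong}
u\equiv a_1\pmod{d_1},\qquad v\equiv a_2\pmod{d_2}
\ee
and $\log(u/\sqrt n)\in I$. Then
\[
q\,\mu_s(S)\ge F(\ell)+\tfrac18\mathbf 1_{q>1}F(\ell-\log2)-O(L^{-1/2}).
\]
\end{lem}

\begin{proof}
Let $\theta=1$ if $q$ is odd and $q>1$, and let $\theta=0$ otherwise. Let
$S^*(a_1,a_2,I)$ be the set of elements of $S$ coprime to $q$. We begin by
showing that
\be\label{coprime}
\phi(d_1)\phi(d_2)\,\mu_s(S^*(a_1,a_2,I))\ge
F_q(\ell)+\tfrac{\theta}{2}F_q(\ell-\log2)-O(L^{-3/5}),
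\ee
in the wider range $|s-2L|\le3W/4$, $I\subset[-3W/4,3W/4]$.

Remove a piece of length $h$ from each end of $I$ to form $I^-$, and let $U$ be
the set of $n\in S_q(I^-)$ which are good for $s$. Then
$\mu_s(U)=F_q(\ell)+O(L^{-3/5})$. The prime factors $p_1,\ldots,p_k>Z$ of an
integer $n\in U$ lie in distinct blocks, by (iii). Define the \emph{family} of
$n$ to be the set of integers obtained by letting each $p_i$ run through its
block, with the $Z$-smooth part of $n$ held fixed. Two families are equal or
disjoint.

Choose a factorization $n=uv$ with $\log(u/\sqrt n)\in I^-$. It induces a
factorization of every member of the family. Across the family, $\log n$ and
$\log(u/\sqrt n)$ vary by $O(L^{-3})$, so they stay in $(s,s+h]$ and $I$
respectively. By (i), each of $u$ and $v$ contains at least one $p_i$. When the
members of the family are weighted by their reciprocals, the $p_i$ are
independent. Hence \eqref{cong} holds on a proportion
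$(1+O(h))/(\phi(d_1)\phi(d_2))$ of the family. This proves \eqref{coprime} when
$\theta=0$.

If $\theta=1$, let $U'$ be the set of $n=2n'\in U$ for which there is a
factorization $n'=u'v'$ with both of the numbers
$\log(u'/\sqrt{n'})\pm\frac12\log2$ in $I^-$. Applying Lemma \ref{stat} to $n'$,
we find that $\mu_s(U')\ge\frac12F_q(\ell-\log2)-O(L^{-3/5})$. In the family of
such an $n$ we may use both $(2u',v')$ and $(u',2v')$. These cannot both satisfy
\eqref{cong}, as that would force $d_1\mid a_1$ and $d_2\mid a_2$. So the
proportion is doubled in the families which meet $U'$, and \eqref{coprime}
follows.

We now restore the primes dividing $q$. Let $g$ run over the integers composed
of these primes, and put
\[
\Pi=\sum_g\frac{\tau(g)}{g}=\Bigl(\frac q{\phi(q)}\Bigr)^2\ll(\log L)^2,
\]
where $\tau$ is the divisor function. The terms with $g>e^{W/4}$ contribute at
most $e^{-W/8}\prod_{p\mid q}(1-p^{-1/2})^{-2}\le e^{-W/8}L^4$, which is
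negligible. For $i=1,2$, let $g_i$ run over those $g$ which are coprime to
$d_i$, and let $\bar g_i$ be an inverse of $g_i$ modulo $d_i$. No prime can
divide both a $g_1$ and a $g_2$, so the sets
\[
g_1g_2\cdot S^*\bigl(a_1\bar g_1,\,a_2\bar g_2,\,I-\tfrac12\log(g_1/g_2)\bigr)
\]
are disjoint subsets of $S$. Also
$\frac{q}{\phi(d_1)\phi(d_2)}\sum_{g_1,g_2}\frac1{g_1g_2}=\Pi$. Using
\eqref{coprime} for $g_1g_2\le e^{W/4}$, we get
\be\label{lowerS}
q\,\mu_s(S)\ge\Pi F_q(\ell)+\tfrac\theta2\Pi F_q(\ell-\log2)-O(L^{-1/2}).
\ee

Finally we compare $F$ with $F_q$. A regular $n$ has the form $gn'$ with
$g\le e^{W/4}$ and $(n',q)=1$, and $D(n)$ meets $I$ if and only if $n'$ lies in
\[
\bigcup_{r\mid g}S_q\bigl(I-\log(r/\sqrt g)\bigr).
\]
By Lemma \ref{stat}, this union has $\mu_{s-\log g}$-measure at most
$\tau(g)(F_q(\ell)+O(L^{-3/5}))$. If $2\,\|\,g$ and $\ell\ge\log2$, pair each odd
$r$ with $2r$. The two corresponding intervals overlap in an interval of length
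$\ell-\log2$, so we may subtract $\frac12\tau(g)F_q(\ell-\log2)$ from the bound.
When $q$ is even, the sum of $\tau(g)/g$ over $2\,\|\,g$ is $\Pi/4$. Dividing by
$g$ and summing, we conclude that for $0\le\ell\le W$,
\be\label{compare}
F(\ell)\le\Pi F_q(\ell)-\tfrac18\mathbf 1_{2\mid q}\,\Pi F_q(\ell-\log2)
+O(L^{-1/2}).
\ee
In particular $\Pi F_q(\ell-\log2)\ge F(\ell-\log2)-O(L^{-1/2})$. The lemma
follows from this, \eqref{lowerS} and \eqref{compare}.
\end{proof}

\section{Proof of Theorem \ref{stable}}\label{sec:stable}

The assertion about $M(Y)$ follows from \eqref{MY} and \eqref{size}. Write
$A_1=A$, $A_2=B$ and $K_i=|A_i|$. If the ratio of the first term of $A_i$ to its
common difference is rational, dilate $A_i$ so that these two numbers are
coprime positive integers. Call $A_i$ \emph{high} if the ratio is irrational, or
if $\max A_i\ge K_iL^{1/3}$ after this dilation.

First suppose that $A_1$ is high. Let $E_\times(X)$ be the number of solutions
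of $x_1x_2=x_3x_4$ in a set $X$, and let $\rho(X)$ be the maximum of
$|X'|^2E_\times(X')^{-1/2}$ over non-empty $X'\subset X$. Two applications of
Cauchy's inequality give $|A_1A_2|\ge\rho(A_1)\rho(A_2)$; see
\cite[Lemma 2.1]{XZ}. If $\beta$ is irrational and $i,j$ are integers, then
$(\beta+i)(\beta+j)$ determines $i+j$ and $ij$. So $\rho(A_i)\gg K_i$ in the
irrational case.

For the rational case we quote three results of Xu and Zhou
\cite[Theorem 1.8, Lemma 3.2 and Theorem 4.1]{XZ}. Let
$P=\{b+id:0\le i<K\}$, where $b,d$ are coprime positive integers and $K$ is
large.
\begin{enumerate}
\item[(a)] There is a set $P'\subset P$ with
$|P'|\ge K(\log K)^{-\delta/2-o(1)}$ and $E_\times(P')\ll|P'|^2$.
\item[(b)] If $b\ge K\log K$, then $E_\times(P)\ll K^2$.
\item[(c)] If $\eps>0$ is fixed and $dK\le b<K\log K$, then any set of at least
$K/2$ squarefree elements of $P$ has a subset $P'$, of at least half its size,
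with $E_\times(P')\ll K^2+K^3b^{-1}(\log K)^{2\log2-1+\eps}$.
\end{enumerate}
In the situation of (c), $P$ does contain $K/2$ squarefree numbers, since at
most $K\sum_pp^{-2}+\sqrt{b+dK}<K/2$ of its terms are divisible by the square of
a prime.

By (a), $\rho(A_2)\ge K_2L^{-\delta/2-o(1)}$. If $A_1$ consists of integers, let
$P$ be formed by its largest $K=\lfloor K_1/3\rfloor$ terms. Then $b\ge dK$ and
$b\gg KL^{1/3}$. As $2\log2-\frac43<0.06$, (b) and (c) give
$\rho(A_1)\gg K_1L^{-0.03}$. Hence $|A_1A_2|\gg K_1K_2L^{-0.08}$. This is more
than we need, because $\delta>0.08$.

Now suppose that neither progression is high. Let $A_i$ have first term $a_i$
and difference $d_i$, and put $Y_i=d_iK_i$ and $\alpha_i=\max(0,a_i-d_i)/Y_i$.
Then $d_i,\alpha_i\le2L^{1/3}$ and
\[
A_i=\{n\equiv a_i\ (\mathrm{mod}\ d_i):\ \alpha_iY_i<n\le(1+\alpha_i)Y_i\}.
\]
Put $q=d_1d_2$ and $\gamma=\max(\alpha_1,\alpha_2)$. The number
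$\Delta=\max(\Delta(A_1),\Delta(A_2))$ equals $1$ if $q>1$, and equals
$\min(1,\gamma)$ if $q=1$. For $x>0$, let $\ell(x)$ be the length of the
interval
\[
J(x)=\{\log t:\ \alpha_1<t\le1+\alpha_1,\ \alpha_2<x/t\le1+\alpha_2\}.
\]
With the convention $1/0=\infty$, we have
\be\label{ell}
\ell(x)=\min\Bigl\{\log\Bigl(1+\frac1\gamma\Bigr),\
\log\frac{(1+\alpha_1)(1+\alpha_2)}{x},\ \log\frac{x}{\alpha_1\alpha_2}\Bigr\}
\ee
for $\alpha_1\alpha_2<x<(1+\alpha_1)(1+\alpha_2)$, and $\ell(x)=0$ elsewhere.

An integer $n=xY_1Y_2$ belongs to $A_1A_2$ if it has a factorization $uv$
satisfying \eqref{cong} with
\[
\log(u/\sqrt n)\in J(x)-\tfrac12\log x+\tfrac12\log(Y_1/Y_2).
\]
The endpoints of this interval move by $O(h)$ when $\log x$ moves by at most
$h$. If $x\ge1/L$ and $\ell(x)>0$, then these endpoints are $O(\log L)$, and so
is $\log n-2L$. We may therefore apply Lemma \ref{classes} with
$s=\log(xY_1Y_2)$, over a range of $x$ of length $O(L^{1/3})$. By \eqref{count}
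and \eqref{lip},
\be\label{main}
\frac{|A_1A_2|}{K_1K_2}\ge\int_0^\infty F(\ell(x))\,dx
+\frac{\mathbf 1_{q>1}}8\int_0^\infty F(\ell(x)-\log2)\,dx-O(L^{-1/6}).
\ee
The error term is $o(\kappa)$.

Put $t^*=\log(1+1/\gamma)$. By \eqref{ell}, for $0\le r<t^*$ the set of $x$ with
$\ell(x)>r$ has measure $(1+\alpha_1)(1+\alpha_2)e^{-r}-\alpha_1\alpha_2e^r$. So
for $0<t\le t^*$,
\begin{align*}
\int_0^\infty\min(\ell(x),t)\,dx
&=(1-e^{-t})\bigl((1+\alpha_1)(1+\alpha_2)-\alpha_1\alpha_2e^t\bigr)\\
&\ge(1+\gamma)(1-e^{-t}).
\end{align*}
If $\gamma>0$, the last expression equals $1$ at $t=t^*$. Thus for all $t>0$,
\be\label{geom}
\int_0^\infty\min(\ell(x),t)\,dx\ge\min\{1,(1+\gamma)(1-e^{-t})\}.
\ee

By \eqref{size}, there is an absolute constant $T_0\ge1$ with
$F(T_0)\le\frac12T_0F(1)$. Then $\sum_{t_j>T_0}b_j\le\frac12F(1)$, and so
\[
\sum_{t_j\le T_0}b_j(1-e^{-t_j})\ge\frac12\sum_{t_j\le T_0}b_j\min(1,t_j)
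\ge\frac{F(1)}4\ge\frac\kappa4.
\]
The right side of \eqref{geom} is always at least $1-e^{-t}$, and for $t\le T_0$
it is at least $(1+\min(\gamma,e^{-T_0}))(1-e^{-t})$. Hence, by \eqref{shape},
\be\label{gain}
\int_0^\infty F(\ell(x))\,dx\ge\kappa\bigl(1+\tfrac14\min(\gamma,e^{-T_0})\bigr).
\ee
If $\gamma\le\frac1{10}$, then \eqref{ell} shows that $\ell(x)\ge\log4$ for
$\frac1{10}\le x\le\frac14$. In that case the second integral in \eqref{main} is
$\gg F(\log2)\gg\kappa$. Combining this with \eqref{main} and \eqref{gain}, we
have in all cases
\[
|A_1A_2|\ge K_1K_2\,\kappa\,(1+c\Delta-o(1))
\]
for an absolute $c>0$. By \eqref{MY}, this proves the theorem.

\section{Proof of Theorem \ref{exact}}\label{sec:exact}

Equality is clear when $A$ and $B$ are dilates of $[N]$. Let $\eps\le\frac1{100}$
be a positive absolute constant, to be chosen at the end. The implied constants
below do not depend on $\eps$. By Theorem \ref{stable}, it suffices to prove
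that $|AB|>M(N)$ when
\[
A=\{a+1,\ldots,a+N\},\qquad B=\{b+1,\ldots,b+N\},
\]
where $a,b$ are integers with $0\le b\le a$ and $1\le a\le\eps N$. Put
$\lam=\log(N/a)$.

Call a pair $(u,v)$ of positive integers a \emph{middle pair} if $v\le u$ and no
divisor of $uv$ lies strictly between $v$ and $u$. Every $n$ is the product of
exactly one middle pair, and $n\in[N][N]$ if and only if $u\le N$. Let $R$ be
the number of middle pairs with $u\le N$ and $v\le a$. Let $G$ be the number
with $N<u\le N+a$ and $a<v\le N$. Since $uv\in AB$ whenever $a<u\le N+a$ and
$a<v\le N$,
\[
|AB|\ge M(N)-R+G.
\]
We shall show that $G>R$.

If $(u,v)$ is a middle pair and $p$ is a prime factor of $u$, then $pv$ divides
$uv$ and exceeds $v$, so $p\ge u/v$. In particular, either $u$ is prime or
$u\le v^2$, whence
\be\label{R1}
R\le a\pi(N)+a^3.
\ee
Also, if $v\le a$, then either $u\le\sqrt{aN}$ or $u$ has no prime factor below
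$\sqrt{N/a}$. The upper bound sieve gives
\be\label{R2}
R\ll aN/\lam.
\ee

\medskip
\emph{Case 1: $a\le N^{1/3}$.} Fix $u\in(N,N+a]$. We construct two sets of
integers $v<u$ for which $(u,v)$ is a middle pair. Suppose that a prime $p$
divides $v$ and that $(u,v)$ is not a middle pair. Then $uv=tt'$ with
$t,t'\in(v,u)$, so some multiple of $p$ in $(v,u)$ divides $uv$.

First, for each prime $p\in(\sqrt u,N]$, let $v$ be the largest multiple of $p$
below $u$. There is no multiple of $p$ in $(v,u)$, so $(u,v)$ is a middle pair.
Here $p=P^+(v)$ and $u-v\le P^+(v)$. This gives at least $\pi(N)-\sqrt{2N}$
values of $v$.

Second, let $r$ be the least positive integer not dividing $u$, so that
$2\le r\ll L$. For each prime $p\in(u/(r+1),u/r)$, take $v=(r-1)p$. The only
multiple of $p$ in $(v,u)$ is $rp$, and it does not divide $uv$ because
$r\nmid u$. So $(u,v)$ is a middle pair, this time with $u-v>P^+(v)=p$. By the
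prime number theorem, we obtain $\gg N/L^3$ further values of $v$.

At most $2a$ of all these values lie outside $(a,N]$. Hence, for some absolute
$c_3>0$,
\[
G\ge a\bigl(\pi(N)+c_3N/L^3-\sqrt{2N}-2a\bigr)>a\pi(N)+a^3,
\]
and $G>R$ by \eqref{R1}.

\medskip
\emph{Case 2: $a>N^{1/3}$ and $\lam>L/(\log L)^{3/2}$.} Let $y=N^{1/100}$.
Consider the integers $u=p_1p_2w\in(N,N+a]$, where $p_1,p_2$ are primes with
$L<p_1<p_2\le y$ and $w$ has no prime factor $\le y$. Given $p_1$ and $p_2$, the
variable $w$ ranges over an interval of length $a/(p_1p_2)\ge y^{30}$. By the
lower bound sieve \cite{HR}, the number of such $u$ is
\[
\gg\frac aL\sum_{L<p_1<p_2\le y}\frac1{p_1p_2}\gg\frac{a(\log L)^2}{L}.
\]
Each of them has $O(1)$ divisors.

Fix such a $u$, and suppose that $v\in(N/2,N]$ and $(u,v)$ is not a middle pair.
Then $uv=tt'$ with $t,t'\in(v,u)$. We can write $u=u_1u_2$, $v=v_1v_2$,
$t=u_1v_1$ and $t'=u_2v_2$, and by symmetry we may assume $u_1\le\sqrt u$. Since
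$u_1/v_2=t/v\in(1,3)$, we have $u_1>1$, and therefore $u_1>L$. Moreover, $v$ has
a divisor in $(u_1/3,u_1]$. By \eqref{H}, the number of such $v$ is
$O(N(\log L)^{-\delta})$ for each of the $O(1)$ choices of $u_1$. Thus
$G\gg aN(\log L)^2/L$, whereas $R\ll aN(\log L)^{3/2}/L$ by \eqref{R2}.

\medskip
\emph{Case 3: $\lam\le L/(\log L)^{3/2}$.} We first prove that
\be\label{G3}
G\gg aNE.
\ee
Let $\mathcal N$ be the set of regular $n$ with $2L-4<\log n\le2L-3$ such that
$D(n)$ meets $[-4,1]$ but not $[-4,0]$. By concavity and \eqref{size}, with
$T_1$ a large absolute constant,
\[
F(5)-F(4)\ge\frac{F(T_1)-F(4)}{T_1-4}\gg E.
\]
Lemma \ref{stat} and \eqref{count} now give $|\mathcal N|\gg N^2E$.

For $n\in\mathcal N$, let $x_0\in(0,1]$ be the least positive element of $D(n)$.
Write $n=pwv$, where $p=P^+(n)$ and $\log(pw/\sqrt n)=x_0$. Then
\[
e^{-2}N<pw<N,\qquad a<e^{-3}N<v<N.
\]
Take any prime $p'$ with $N<p'w\le N+a$, and put $\sigma=\log(p'/p)$, so that
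$0<\sigma<3$. The largest prime factor of $n'=p'wv$ is $p'$, and
$D(n')=D(n)+\sigma/2$. Every point of $D(n')$ is either at least $x_0+\sigma/2$
or less than $-4+\sigma/2$. As $x_0+\sigma<4$, the point nearest to the origin
is $x_0+\sigma/2$. This says that $(p'w,v)$ is a middle pair, and it is one of
those counted by $G$.

Put $X=N/w$. By (ii), $X>p>e^{3\lam}$, so the interval $(X,X+aX/N]$ available to
$p'$ has length at least $X^{2/3}$. By Ingham's theorem on primes in short
intervals \cite{I}, it contains $\gg(a/N)\pi(X)$ primes. A given pair $(w,v)$
arises from at most $\pi(X)$ elements of $\mathcal N$. Different pairs $(w,v)$
yield different middle pairs, since $p'=P^+(p'w)$. Hence
$G\gg(a/N)|\mathcal N|$, which is \eqref{G3}.

It remains to improve \eqref{R2}. Put $T=\frac12\log(1/\eps)$, so that
$1\le T\le\lam/2$. We claim that
\be\label{R3}
R\ll aN\bigl(T^{\delta-1}E+L^{-1/10}\bigr).
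\ee
If $\lam>L^{1/10}$, this follows from \eqref{R2}. Otherwise, let $(u,v)$ be
counted by $R$, and write $n=uv=aNe^{-r}$. Discarding at most $aN/L$ values of
$n$, we may suppose that $0\le r\le\log L$. The distance from the origin to
$D(n)$ is $\frac12\log(u/v)$. The conditions $v\le a$ and $u\le N$ place this
distance between $(\lam-r)/2$ and $(\lam+r)/2$. By Lemma \ref{stat} and
\eqref{count},
\[
R\ll aN\Bigl(\int_0^\infty\bigl(F(\lam+r)-F(\lam-r)\bigr)e^{-r}\,dr
+L^{-3/5}\Bigr).
\]
Treating $r\le\lam/2$ and $r>\lam/2$ separately, we see from concavity and
\eqref{size} that
\[
F(\lam+r)-F(\lam-r)\le3r\,\frac{F(\lam/2)}{\lam/2}\le3r\,\frac{F(T)}{T}
\ll rT^{\delta-1}E.
\]
This proves \eqref{R3}. Choosing $\eps$ small enough and then $N$ large enough,
we deduce from \eqref{G3} and \eqref{R3} that $G>R$. The proof of Theorem
\ref{exact} is complete.

\end{document}
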